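\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=.85in]{geometry}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\nab}{\nabla}
\newcommand{\nb}{\nabla^\bot}
\newcommand{\io}{\int_\Omega}
\newcommand{\core}{\mathcal{C}}
\newcommand{\bad}{\mathcal{B}}
\newcommand{\tj}{\tilde{\jmath}}
\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\tV}{\tilde{V}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diverge}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

\title{An elementary derivation of the Ginzburg-Landau vortex\\ motion law with an applied boundary current}
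\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Tice's dynamical law for the vortices of the time-dependent Ginzburg-Landau equations in a smooth, bounded domain $\Omega\subset\R^2$ with a current applied on the boundary. Times of very large dissipation are shown to be negligible. At all other times a Pohozaev identity confines the vorticity to a bounded number of discs of radius $2\ep$, and the work done by the current can then be estimated by an integration by parts in time. The only outside results used are classical linear elliptic estimates. The argument applies up to the first collision or exit time, and it allows stronger currents and more initial energy than the original theorem.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

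\subsection{The equations and boundary conditions}

Let $\Omega\subset\R^2$ be a smooth, bounded domain with outward unit normal $\nu$. A superconductor with cross section $\Omega$ is described by a complex order parameter $u$, a magnetic potential $A$, and an electric potential $\Phi$. In \cite{tice}, Tice modeled the effect of an applied current by the system
\begin{equation}\label{tdgl}
\begin{cases}
\dt u+i\Phi u=\Delta_A u+\ep^{-2}(1-\abs{u}^2)u &\text{in }\Omega\times\R^+\\
\dt A+\nab\Phi=\nb\curl A+(iu,\nab_Au) &\text{in }\Omega\times\R^+\\
\nab_Au\cdot\nu=iu\,j_{ex}J\cdot\nu,\quad \curl A=h_{ex}H &\text{on }\partial\Omega\times\R^+.
\end{cases}
\end{equation}
Here $\nab_A=\nab-iA$, $\Delta_A=\nab_A\cdot\nab_A$, $X^\bot=(-X_2,X_1)$, and $(\cdot,\cdot)$ is the real inner product on $\mathbb{C}$. The vector field $J$ and the exterior magnetic field $H$ are smooth and fixed, and $I=-\nb H$ is the exterior normal current. The strengths $j_{ex},h_{ex}\ge0$ may depend on $\ep$. As in \cite{tice}, we consider smooth solutions defined for all $t\ge0$ and ask how their vortices move in the limit $\ep\to0$.

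\subsection{Definitions and notation}

We mostly omit the dependence on $\ep$. Set
\[
\ell=\abs{\log\ep},\qquad k=\max\{1,j_{ex},h_{ex}\},\qquad \lambda=\ell/k.
\]
The following change of unknowns comes from \cite{tice}. Let $h_0,f_0,f_1$ be the solutions of $-\Delta z+z=0$ in $\Omega$ with $h_0=H$, $\partial_\nu f_0=I\cdot\nu$, and $\partial_\nu f_1=J\cdot\nu$ on $\partial\Omega$. Define
\[
f=j_{ex}f_1-h_{ex}f_0,\qquad Z=\nab f-h_{ex}\nb h_0,\qquad v=ue^{-if},\qquad B=A-h_{ex}\nb h_0.
\]
The modulus, magnetic field, supercurrent, and vorticity of $(v,B)$ are
\[
\rho=\abs{v},\qquad h=\curl B,\qquad j=(iv,\nab_Bv),\qquad \mu=\curl(j+B).
\]
Its potential, free, and modified energy densities are
\[
P=\frac{(1-\rho^2)^2}{4\ep^2},\qquad e=\frac12\abs{\nab_Bv}^2+\frac12h^2+P,\qquad g=e+\frac12(\rho^2-1)\abs{Z}^2 .
\]
All of these are gauge invariant.

Fix degrees $d_1,\dots,d_n\in\{\pm1\}$, and for $a=(a_1,\dots,a_n)$ write $\mu_a=2\pi\sum d_i\delta_{a_i}$. We measure vorticities in the norm
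\[
\norm{m}_*=\sup\{\langle m,\psi\rangle \;\vert\; \psi:\R^2\to\R\text{ is $1$-Lipschitz and vanishes outside }\Omega\}.
\]
We write $\norm{\cdot}_p$ for the norm of $L^p(\Omega)$. Note that $\norm{\curl X}_*\le\norm{X}_1$ and $\norm{\mu_a-\mu_{a'}}_*\le2\pi\sum\abs{a_i-a_i'}$.

Let $G(\cdot,y)$ solve $-\Delta G+G=2\pi\delta_y$ in $\Omega$ with zero boundary values, and let $S_\Omega(x,y)=G(x,y)+\log\abs{x-y}$. The renormalized energy of distinct points $a_i\in\Omega$ is
\begin{equation}\label{W_def}
W(a)=\pi\sum_{i\neq m}d_id_mG(a_i,a_m)+\pi\sum_iS_\Omega(a_i,a_i).
\end{equation}

We set $U(x,r)=\{y\in\Omega\;\vert\;\abs{y-x}<r\}$. The parameter $\ep$ is always taken sufficiently small. Constants $C$ and the symbols $O(\cdot)$, $o(\cdot)$ are uniform in time, and $a_\ep\ll b_\ep$ means $a_\ep=o(b_\ep)$.

\subsection{Known results}

The vortex motion law for the heat flow without magnetic field is due to Lin \cite{lin} and Jerrard and Soner \cite{js}. The magnetic equations without applied current were treated by Spirn \cite{spirn} and by Sandier and Serfaty \cite{ss_gamma}. In all of these problems the energy decreases.

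An applied current does work on the system, and the main difficulty is to show that this work is too small to create vortices. Tice \cite{tice} showed that the power supplied is $\io V\cdot Z$, where $V$ is the velocity part of the space-time Jacobian, and he derived the motion law for $k\ll\ell^{1/9}$. He bounds the work by a contradiction argument that combines the product estimate of \cite{ss_prod} with a sharp lower bound for the energy. The trajectories and their law are then obtained from compactness of the space-time Jacobian, the vortex ball construction, a Helly-type selection principle, and a parabolic gradient bound.

We know of no other proof of this theorem. Serfaty and Tice \cite{st} treated currents of order $\ell$ in the original time scale, where $W$ plays no role. Chugreeva \cite{chug} treated a forced mixed flow without magnetic field, for data with vanishing excess energy. Both papers also rely on the product estimate.

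\subsection{Summary of the main result}

We assume throughout that
\begin{equation}\label{regime}
k\ll\ell^{1/4},\qquad 1/k\to\kappa,\qquad j_{ex}/k\to\alpha,\qquad h_{ex}/k\to\beta .
\end{equation}
The dynamical law is
\begin{equation}\label{ode}
\dot a_i=F_i(a):=-\frac{\kappa}{\pi}\nab_{a_i}W(a)-2d_i\alpha\nb f_1(a_i)-2d_i\beta\left(\nab h_0(a_i)-\nb f_0(a_i)\right).
\end{equation}
Given distinct points $a_1^0,\dots,a_n^0\in\Omega$, let $a(t)$ be the solution with $a(0)=a^0$. It is smooth, and it exists until the first time $T_{\max}\in(0,\infty]$ at which two points collide or one reaches $\partial\Omega$.

\begin{thmintro}[proved below as Theorem \ref{law}]\label{main}
Suppose that the initial data satisfy
\begin{equation}\label{prepared}
\norm{\mu(0)-\mu_{a^0}}_*\to0\qquad\text{and}\qquad\io g(0)\le\pi n\ell+o(\ell^{3/4}).
\end{equation}
Then for every $T_*<T_{\max}$ we have, uniformly for $t\in[0,T_*]$,
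\begin{equation}\label{conclusion}
\norm{\mu(\lambda t)-\mu_{a(t)}}_*\to0\qquad\text{and}\qquad\io g(\lambda t)\le\pi n\ell+o(\ell^{3/4}).
\end{equation}
\end{thmintro}

\begin{remark}\leavevmode
\begin{enumerate}
\item Theorem \ref{main} contains the main result of \cite{tice}, Theorem 3 of that paper. The hypotheses there are $k\ll\ell^{1/9}$, convergence of the initial vorticity, and $\io g(0)\le\pi n\ell+O(k)$, which give \eqref{prepared}. The regime $j_{ex}=h_{ex}=1$ is the case $\kappa=\alpha=\beta=1$. In the other three regimes $k\to\infty$, so that $\kappa=0$, and $(\alpha,\beta)$ is $(1,0)$, $(0,1)$, or a pair of positive numbers. If the $a_i^0$ are separated from each other and from $\partial\Omega$ by $\sigma_0>\sigma_*$, then $T_*$ may be any time up to which the solution of \eqref{ode} remains separated by $\sigma_*$.
\item No subsequences are extracted, no pointwise bounds on the data are needed, and $\Omega$ need not be simply connected.
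\item The other two theorems of \cite{tice} give an $O(k)$ bound on the energy growth and describe the original time scale. We neither use nor reprove them.
\end{enumerate}
\end{remark}

The proof sorts times according to the dissipation rate $D=\io\abs{\dt v}^2+\abs{\dt B}^2$. When $D>\ell^4$, the Cauchy-Schwarz bound $Ck(\ell D)^{1/2}$ for the power is negligible compared with $D$. When $D\le\ell^4$, the pair $(v,B)$ solves the static equations up to an error that is invisible at scale $\ep$, and elliptic arguments locate the vortices and compute the force on them. Since the error in the force is controlled by $D$, a rough bound on the work is enough.

To get this bound we attach two centers to each vortex, a center of energy $b_i$ and a center of vorticity $c_i$. Up to small errors the power is $-2\pi\sum d_iZ^\bot(b_i)\cdot\dot c_i$. An integration by parts moves the time derivative onto $b_i$, which moves slowly because the vortex has mass $\pi\ell$. This step replaces the product estimate.

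Several ingredients are borrowed. The reformulation and the identities of Section \ref{identities_section} are from \cite{tice}, and reading the motion from the energy density goes back to \cite{lin,js}. Lemma \ref{core_lemma} adapts the bad disc analysis of Bethuel, Brezis, and H\'elein \cite{bbh} in the local form due to Struwe \cite{struwe} and Bethuel and Rivi\`ere \cite{br}. Lower bounds of the type in Lemma \ref{location} also originate in \cite{bbh,struwe}. Time slices of the heat flow were studied as perturbed elliptic equations, according to the size of the dissipation, by Serfaty \cite{serf}. Truncated Jacobians appear in \cite{abo}, and the energy and the Jacobian are localized quantitatively at common points in \cite{cj,ks}. The use of the equation for $\rho$ and of the field $h$ in Section \ref{force_section} follows Chapter 13 of \cite{ss_book} and \cite{tice}. Everything we need from these sources is proved below.

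\subsection{Plan of the paper}

Section \ref{evolution_section} contains the evolution identities. Section \ref{static_section} analyzes a single time at which $D\le\ell^4$. In Section \ref{dynamics_section} we bound the work and derive the dynamical law. The linear estimates we use are stated in Appendix \ref{linear_section}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Energy evolution}\label{evolution_section}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Energy and momentum identities}\label{identities_section}

After the gauge change $(u,A,\Phi)\mapsto(ue^{i\omega},A+\nab\omega,\Phi-\dt\omega)$ with $\omega=\int_0^t(\Phi-f)$, we may assume that $\Phi=f$. We have $\nab_Au=e^{if}(\nab_Bv+iZv)$ and $\diverge Z=f$. On $\partial\Omega$ we have $\nb h_0\cdot\nu=-I\cdot\nu$, so $Z\cdot\nu=j_{ex}J\cdot\nu$. Thus \eqref{tdgl} becomes
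\begin{align}
K:=\Delta_Bv+\ep^{-2}(1-\rho^2)v&=\dt v-2iZ\cdot\nab_Bv+\abs{Z}^2v,\label{eq_v}\\
\nb h+j&=\dt B+(1-\rho^2)Z,\label{eq_B}
\end{align}
with $\nab_Bv\cdot\nu=0$ and $h=0$ on $\partial\Omega$. The field $Z$ does not depend on time, and $\norm{Z}_{C^1}\le Ck$.

Let $q=(iv,\dt v)$ and $V=\nab q-\dt(j+B)$, so that $\dt\mu+\curl V=0$. Write $\partial_l^B=\partial_l-iB_l$. The commutation rules $[\partial_1^B,\partial_2^B]=-ih$ and $[\dt,\nab_B]=-i\dt B$ give, for any pair $(v,B)$,
\begin{equation}\label{jacobian}
\mu=2(i\partial_1^Bv,\partial_2^Bv)+(1-\rho^2)h,\qquad V=2(\dt v,i\nab_Bv)-(1-\rho^2)\dt B.
\end{equation}
Define the energy flux, the stress-energy tensor, and the dissipation rate by
\[
p=(\dt v,\nab_Bv)-h\,\dt B^\bot,\qquad T_{lm}=(\partial_l^Bv,\partial_m^Bv)-(e-h^2)\delta_{lm},\qquad D=\io\abs{\dt v}^2+\abs{\dt B}^2.
\]

\begin{lem}\label{identities}
On $\partial\Omega$ we have $p\cdot\nu=0$ and $T\nu=-e\nu$. In $\Omega$,
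\begin{align}
\dt g&=\diverge p-\abs{\dt v}^2-\abs{\dt B}^2+V\cdot Z,\label{energy}\\
\diverge T&=p-\mu Z^\bot+\tfrac12\abs{Z}^2\nab\rho^2.\label{momentum}
\end{align}
\end{lem}
\begin{proof}
The boundary values follow from the boundary conditions. Differentiating and using the commutation rules, we find
\[
\dt e=\diverge p-(K,\dt v)-(\nb h+j)\cdot\dt B,\qquad \diverge T=(K,\nab_Bv)-h(\nb h+j)^\bot .
\]
Insert \eqref{eq_v}--\eqref{eq_B}, and use \eqref{jacobian} together with $(iZ\cdot\nab_Bv,\nab_Bv)=(i\partial_1^Bv,\partial_2^Bv)Z^\bot$.
\end{proof}

\subsection{The truncated Jacobian}

Fix a smooth function $\zeta>0$ on $[0,\infty)$ that is constant near $0$ and satisfies $\zeta(\rho)=1/\rho$ for $\rho\ge1/2$. Let $w=\zeta(\rho)v$, and define $\tj,\tilde q,\tmu,\tV$ from $(w,B)$ as $j,q,\mu,V$ were defined from $(v,B)$. Then
\begin{equation}\label{truncated}
\dt\tmu+\curl\tV=0,\qquad \mu-\tmu=\curl(j-\tj),\qquad V-\tV=\nab(q-\tilde q)-\dt(j-\tj).
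\end{equation}
We have $\abs{\nab_Bw}\le C\abs{\nab_Bv}$ and $\abs{\dt w}\le C\abs{\dt v}$. Where $\rho>1/2$ we have $\abs{w}=1$, so $\dt w$ and $\partial_l^Bw$ are real multiples of $iw$. By \eqref{jacobian},
\begin{equation}\label{vanish}
\tmu=0\quad\text{and}\quad\tV=0\qquad\text{on }\{\rho>1/2\}.
\end{equation}

The following rough bounds will often be used without comment.

\begin{lem}\label{crude}
At any time when $\io g\le C\ell$, we have
\begin{gather*}
\norm{e}_1+\norm{T}_1+\norm{\mu}_1\le C\ell,\qquad \norm{1-\rho^2}_2\le C\ep\ell^{1/2},\qquad\norm{v}_4\le C,\\
\norm{g-e}_1+\norm{j-\tj}_1+\norm{\mu-\tmu}_*\le C\ep\ell,\\
\norm{p}_1+\norm{V}_1+\norm{\tV}_1+\ep^{-1}\norm{q-\tilde q}_1\le C(\ell D)^{1/2}.
\end{gather*}
\end{lem}
\begin{proof}
The bounds on $e$ and $g-e$ follow from $\abs{g-e}\le\ep(e+\abs{Z}^4)$ and $k^4\le\ell$. The rest follows from Cauchy-Schwarz, since $\tj=\zeta^2j$, $\tilde q=\zeta^2q$, and $\rho\abs{1-\zeta^2}\le C\abs{1-\rho^2}$.
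\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Static analysis at times of moderate dissipation}\label{static_section}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $\sigma>0$ so that the discs of radius $4\sigma$ about the points $a_i^0$ are disjoint and lie in $\Omega$. Choose $\phi_i\in C_c^\infty(U(a_i^0,3\sigma);\R^2)$ with $\phi_i(x)=x$ on $U(a_i^0,2\sigma)$. The centers of energy and of vorticity are
\[
b_i=\frac{1}{\pi\ell}\io\phi_i\,g,\qquad c_i=\frac{1}{2\pi d_i}\io\phi_i\,\tmu .
\]
Throughout this section we work at a single time at which
\begin{equation}\label{static_hyp}
\io g\le\pi n\ell+\ell^{3/4},\qquad\norm{\tmu-\mu_{a^0}}_*\le\sigma,\qquad D\le\ell^4.
\end{equation}
Equations \eqref{eq_v}, \eqref{eq_B}, \eqref{momentum} and the Sobolev inequality then give
\begin{equation}\label{polylog}
\norm{K}_2\le C\ell^2,\qquad\norm{h}_4\le C\norm{\nab h}_{4/3}\le C\ell^2,\qquad\norm{\diverge T}_1\le C\ell^3.
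\end{equation}

\subsection{The vortex cores}

Let $C_\Omega\ge1$ be the constant of Lemma \ref{divcurl}, let $\eta=1/(2C_\Omega)$, and define the core
\[
\core=\{x\in\Omega\;\vert\;\abs{1-\rho^2(x)}\ge\eta\}.
\]
By \eqref{vanish}, $\tmu$ and $\tV$ vanish outside $\core$.

\begin{lem}\label{core_lemma}
The following hold.
\begin{enumerate}
\item Every $x\in\core$ satisfies $\int_{U(x,\ep^{3/4})}e\ge\ell/C$.
\item There are points $x_1,\dots,x_N\in\core$, with $N\le C$, such that $\core\subset\bigcup_lU(x_l,2\ep)$.
\item $\norm{\tmu}_1\le C$ and $\norm{\tV}_1\le CD^{1/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Step 1: the Pohozaev estimate.} Since $T\nu=-e\nu$, every Lipschitz vector field $X$ satisfies
\[
\io T:\nab X+X\cdot\diverge T=-\int_{\partial\Omega}e\,X\cdot\nu .
\]
Taking $X$ to be a fixed extension of $\nu$ gives $\int_{\partial\Omega}e\le C\ell^3$.

Now let $x\in\Omega$, $r\le\ep^{1/2}$, and $r'=\ep^{-1/4}r$. Take $X(y)=\chi(y)(y-x)$, where $\chi=1$ for $\abs{y-x}\le r$, $\chi=0$ for $\abs{y-x}\ge r'$, and $\chi$ is affine in $\log\abs{y-x}$ in between. Then $\abs{X}\le\ep^{1/4}$ and $\abs{\nab X-\chi\,\mathrm{Id}}\le4/\ell$. The trace of $T$ is $h^2-2P$, and $\io\chi h^2\le Cr'\norm{h}_4^2$. Hence \eqref{polylog} yields
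\begin{equation}\label{pohozaev}
\int_{U(x,r)}P\le\frac{C}{\ell}\int_{U(x,\ep^{-1/4}r)}e+C\ep^{1/4}\ell^4\le C .
\end{equation}

\emph{Step 2: regularity at scale $\ep$.} Let $B'=\nb\psi$, where $\Delta\psi=h$ in $\Omega$ and $\psi=0$ on $\partial\Omega$. Then $\diverge B'=0$, $B'\cdot\nu=0$, and $\norm{B'}_\infty\le C\ell^2$ by (E1). The field $B-B'$ is curl-free, so on the simply connected set $U(x,4\ep)$ the pair $(v,B)$ is gauge equivalent to a pair $(v',B')$. We have $\partial_\nu v'=0$ on $\partial\Omega$ and
\[
\abs{\Delta v'}\le\ep^{-2}\rho\abs{1-\rho^2}+\left(\abs{K}+2\abs{B'}\abs{\nab_Bv}+\abs{B'}^2\rho\right).
\]
The term in parentheses has $L^2$ norm at most $C\ell^4$.

Set $z(y)=v'(x+\ep y)$. By \eqref{pohozaev} with $r=4\ep$, $z$ is bounded in $L^4$. Therefore the $L^{4/3}$ norm of $\Delta z$ is at most $C+C\ep\ell^4$. By (E2), $z$ is bounded in $H^1\cap C^{0,1/2}$ on the part of its domain where $\abs{y}<2$. It follows that
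\begin{equation}\label{scale_ep}
\int_{U(x,2\ep)}\abs{\nab_Bv}^2\le C\quad\text{for }x\in\Omega,\qquad\int_{U(x,\ep)}P\ge\frac1C\quad\text{for }x\in\core .
\end{equation}

\emph{Step 3: counting.} The first item follows from \eqref{scale_ep} and \eqref{pohozaev} with $r=\ep$. Let $\{x_l\}$ be a maximal subset of $\core$ with mutual distances at least $2\ep$. The sets $U(x_l,2\ep)$ cover $\core$, and the sets $U(x_l,\ep)$ are disjoint. By \eqref{scale_ep} and \eqref{pohozaev} with $r=\ep^{1/2}$, no point of $\Omega$ lies in more than $C$ of the sets $U(x_l,\ep^{3/4})$. Summing the first item over $l$ gives $N\ell\le C\io e\le C\ell$, which proves the second. Finally, we now have $\int_\core\abs{\nab_Bv}^2\le C$ and $\abs{\core}\le C\ep^2$, so the third item follows from \eqref{jacobian} applied to $(w,B)$.
\end{proof}

\subsection{Location of the vortices}

Next we show that the core has exactly one part near each $a_i^0$, and that both centers detect its position.

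\begin{lem}\label{location}
We have $\io g\ge\pi n\ell-C\log\ell$. There are points $\xi_i$ with $\abs{\xi_i-a_i^0}\le\sigma+2/\ell$ such that $\core\subset\bigcup_iU(\xi_i,1/\ell)$ and
\[
\norm{\tmu-\mu_\xi}_*+\abs{c_i-\xi_i}\le C\ell^{-1},\qquad\abs{b_i-\xi_i}\le C\ell^{-1/4}.
\]
\end{lem}
\begin{proof}
\emph{Step 1: choice of $\xi_i$.} Call $r>4\ep$ regular if none of the distances $\abs{x_l-x_m}$ lies in $[r/2,2r]$. The remaining $r>4\ep$ have measure at most $N^2\log4$ with respect to $dr/r$. In particular we may fix a regular $s\in[\ell^{-2},\ell^{-1}]$.

For regular $r$, the condition $\abs{x_l-x_m}<r$ is an equivalence relation. A point of $U(x_m,2\ep)$ is at distance less than $r$ from $x_l$ if $x_m$ is equivalent to $x_l$, and at distance greater than $3r/2$ otherwise. So the distinct sets $\core\cap U(x_l,r)$, which we call $r$-clusters, partition $\core$, and the partition is refined as $r$ decreases. The charge of a cluster is the integral of $\tmu$ over it.

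Let $\psi(x)=(\sigma-\abs{x-a_i^0})_+$. By \eqref{static_hyp}, $\abs{\io\psi\tmu}\ge(2\pi-1)\sigma$. The $s$-clusters of charge zero contribute at most $s\norm{\tmu}_1=o(1)$ to this integral. Hence some $s$-cluster of nonzero charge meets $U(a_i^0,\sigma)$. Now decrease $r$ through the regular values, and each time the chosen cluster splits, keep a piece of nonzero charge. Let $\xi_i$ be one of the points $x_l$ in the last piece.

Then $\abs{\xi_i-a_i^0}\le\sigma+2s$. For every regular $r\le s$, the circle $\Gamma_r=\partial U(\xi_i,r)$ misses $\core$, and
\begin{equation}\label{degree}
\int_{\Gamma_r}\tj\cdot dx+\int_{U(\xi_i,r)}h=\int_{U(\xi_i,r)}\tmu=2\pi\deg(w,\Gamma_r)\neq0 .
\end{equation}

\emph{Step 2: the lower bound.} On such a circle $\int_{\Gamma_r}\abs{\tj}\ge2\pi-Cr\ell^{1/2}$ by \eqref{degree}. Also $\rho^2\ge1/2$ there, so two uses of Young's inequality give
\[
e\ge\frac12\rho^2\abs{\tj}^2+P\ge\frac{\abs{\tj}}{r}-\frac1{2r^2}-\frac{\abs{1-\rho^2}}{r^2}+P\ge\frac{\abs{\tj}}{r}-\frac1{2r^2}-\frac{\ep^2}{r^4}.
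\]
Thus $\int_{\Gamma_r}e\ge\pi/r-C\ell^{1/2}-2\pi\ep^2/r^3$. Integrating over the regular $r\le s$, we obtain
\[
\int_{U(\xi_i,s)}e\ge\pi\log\frac s\ep-C\ge\pi\ell-C\log\ell .
\]
This proves the lower bound for $\io g$. Comparison with \eqref{static_hyp} gives
\begin{equation}\label{concentration}
\int_{U(\xi_i,s)}e=\pi\ell+O(\ell^{3/4}),\qquad\int_{\Omega\setminus\bigcup_iU(\xi_i,s)}e\le C\ell^{3/4},
\end{equation}
and the estimate for $b_i$ follows.

\emph{Step 3: the vorticity.} A point of $\core$ outside $\bigcup_iU(\xi_i,s)$ would be at distance greater than $3s/2$ from every $\xi_i$. The first item of Lemma \ref{core_lemma} would then contradict \eqref{concentration}. So $\core\subset\bigcup_iU(\xi_i,s)$. Since $\norm{\tmu}_1\le C$, we get $\norm{\tmu-2\pi\sum d_i'\delta_{\xi_i}}_*\le Cs$, where $d_i'$ is the degree of $w$ on $\partial U(\xi_i,s)$. Testing \eqref{static_hyp} with $\min\{\sigma,(2\sigma-\abs{x-a_i^0})_+\}$ gives $2\pi\sigma\abs{d_i'-d_i}\le\sigma+Cs$. Hence $d_i'=d_i$, and the estimates for $\tmu$ and $c_i$ follow.
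\end{proof}

\subsection{The stress-energy tensor away from the vortices}\label{force_section}

Let $\Omega'=\Omega\setminus\bigcup_iU(\xi_i,2/\ell)$, and let $\Sigma=\{x\in\Omega\;\vert\;\dist(x,\partial\Omega)<\ep^{1/2}\}\subset\Omega'$. Outside $\core$ we have
\begin{equation}\label{polar}
\nab_Bv=(\nab\rho+i\rho\tj)w,\qquad j=\rho^2\tj,\qquad\curl\tj=-h .
\end{equation}

\begin{lem}\label{outer}
We have
\[
\int_{\Omega'}\abs{\nab\rho}^2+P+\abs{1-\rho}\abs{\tj}^2\le C\ep\ell^5\qquad\text{and}\qquad\int_\Sigma\abs{V}\le C\ep^{1/8}\ell^2D^{1/2}.
\]
\end{lem}
\begin{proof}
Let $0\le\chi\le1$ be smooth, equal to $1$ on $\Omega'$ and to $0$ on $\bigcup_iU(\xi_i,1/\ell)$, with $\abs{\nab\chi}\le C\ell$. We apply Lemma \ref{divcurl} to $X=\chi\tj$ and $Y=\chi j$. Since $\diverge j=(iv,K)$, the $L^2$ norms of $X$, $\curl X$, and $\diverge Y$ are at most $C\ell^2$ by \eqref{polylog} and \eqref{polar}. Since $\abs{X-Y}\le\eta\abs{X}$, the term $C_\Omega\norm{X-Y}_4$ can be absorbed. Therefore $\norm{\chi\tj}_4\le C\ell^2$.

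Outside $\core$ the modulus solves $\Delta\rho+\ep^{-2}\rho(1-\rho^2)=\rho\abs{\tj}^2+(w,K)$, with $\partial_\nu\rho=0$ on $\partial\Omega$. Multiplying by $\chi^2(1-\rho)$ and integrating gives
\[
\io\chi^2\left(\abs{\nab\rho}^2+\frac{4\rho}{1+\rho}P\right)=\io(1-\rho)\left(2\chi\nab\chi\cdot\nab\rho+\chi^2\rho\abs{\tj}^2+\chi^2(w,K)\right).
\]
Both the right side and $\io\chi^2\abs{1-\rho}\abs{\tj}^2$ are at most $C\ell^4\norm{1-\rho}_2\le C\ep\ell^5$. This is the first claim. It implies
\[
\norm{\nab_Bv}_{L^2(\Sigma)}\le\norm{\nab\rho}_{L^2(\Omega')}+C\abs{\Sigma}^{1/4}\norm{\chi\tj}_4\le C\ep^{1/8}\ell^2,
\]
and the second claim follows from \eqref{jacobian}.
\end{proof}

We can now compute the interaction force. Expressions involving the vector $\phi_i$ are read one component at a time.

\begin{lem}\label{force}
We have $\displaystyle\io T:\nab^2\phi_i=-\nab_{a_i}W(\xi)+O(\ell^{-1}+D^{1/2}+D)$.
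\end{lem}
\begin{proof}
Let $\delta=\ell^{-1}+D^{1/2}$ and $R=\nb h+\tj$. By \eqref{eq_B}, $R=\dt B+(1-\rho^2)Z+\tj-j$, so Lemmas \ref{crude} and \ref{outer} give $\norm{R}_1+\norm{R}_{L^2(\Omega')}\le C\delta$. Let $h_\xi=\sum_md_mG(\cdot,\xi_m)$. Then $h-h_\xi$ vanishes on $\partial\Omega$, and
\[
(-\Delta+1)(h-h_\xi)=-\curl(R\mathbf 1_{\Omega'})+\left[\tmu-\mu_\xi-\curl(R\mathbf 1_{\Omega\setminus\Omega'})\right].
\]
The first source produces a solution of $H^1$ norm at most $C\delta$. The source in brackets has norm $\norm{\cdot}_*$ at most $C\delta$, and it is supported in $\bigcup_mU(a_m^0,3\sigma/2)$. Since $G$ is smooth off the diagonal, it produces a solution of $C^1$ norm at most $C\delta$ on the annulus $\mathcal A=U(a_i^0,3\sigma)\setminus U(a_i^0,2\sigma)$. Combining this with \eqref{polar} and Lemma \ref{outer}, we get
\[
\norm{h-h_\xi}_{L^2(\mathcal A)}+\norm{\nab_Bv+iw\nb h_\xi}_{L^2(\mathcal A)}+\norm{P}_{L^1(\mathcal A)}\le C\delta .
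\]
As $h_\xi$ is bounded in $C^1(\mathcal A)$, it follows that $\norm{T-S}_{L^1(\mathcal A)}\le C(\delta+\delta^2)$, where
\[
S=-\nab h_\xi\otimes\nab h_\xi+\tfrac12\left(\abs{\nab h_\xi}^2+h_\xi^2\right)\mathrm{Id}.
\]

Since $\nab^2\phi_i$ vanishes outside $\mathcal A$, it remains to evaluate $\int_{\mathcal A}S:\nab^2\phi_i$. Away from the points $\xi_m$ we have $\diverge S=(-\Delta h_\xi+h_\xi)\nab h_\xi=0$. So for every small $r$ this integral equals $-\int_{\partial U(\xi_i,r)}S\nu$, where now $\nu=(x-\xi_i)/r$. Write $h_\xi=-d_i\log\abs{x-\xi_i}+\omega_i$, with $\omega_i$ of class $C^1$ near $\xi_i$. On the circle,
\[
S\nu=-\frac{\nu}{2r^2}+\frac{d_i}{r}\nab\omega_i+O(\log^2r).
\]
Letting $r\to0$ gives the value $-2\pi d_i\nab\omega_i(\xi_i)$. By \eqref{W_def} and the symmetry of $G$, this is $-\nab_{a_i}W(\xi)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
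\section{Dynamics in the accelerated time scale}\label{dynamics_section}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Preliminaries}

Assume \eqref{prepared} and fix $T_*<T_{\max}$. Choose $\sigma$ so that for each $t\in[0,T_*]$ the discs of radius $4\sigma$ about the points $a_i(t)$ are disjoint and lie in $\Omega$. The equations are autonomous, and the conclusion \eqref{conclusion} reproduces the hypothesis \eqref{prepared}. After cutting $[0,T_*]$ into finitely many intervals, we may therefore assume that
\begin{equation}\label{short}
2\pi\sum_i\abs{a_i(t)-a_i^0}\le\sigma/2\qquad\text{for }t\in[0,T_*].
\end{equation}

We keep the original time variable for the solution $(v,B)$. Let $\tau$ be the largest time in $[0,\lambda T_*]$ such that
\begin{equation}\label{bootstrap}
\io g(t)+\int_0^tD\le\pi n\ell+\ell^{3/4}\quad\text{and}\quad\norm{\tmu(t)-\mu_{a^0}}_*\le\sigma\qquad\text{for all }t\in[0,\tau].
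\end{equation}
Both left sides are continuous in $t$, and both inequalities are strict at $t=0$, so $\tau>0$. On $[0,\tau]$ the bounds of Lemma \ref{crude} hold and $\abs{c_i}\le C$. Moreover $\int_0^\tau D\le C\ell$.

Call $t\in[0,\tau]$ \emph{good} if $D(t)\le\ell^4$ and \emph{bad} otherwise, and let $\bad$ be the set of bad times. The good times form a closed set, and all of Section \ref{static_section} applies at each of them.

\begin{lem}\label{bad_times}
For every good time $t$ we have $\int_0^tD\le C\ell^{3/4}$. Moreover,
\[
\abs{\bad}\le C\ell^{-3},\qquad\int_\bad(\ell D)^{1/2}\le C\ell^{-1/2},\qquad\int_0^\tau D^{1/2}\le Ck^{-1/2}\ell^{7/8}.
\]
\end{lem}
\begin{proof}
The first claim follows from \eqref{bootstrap} and the lower bound of Lemma \ref{location}. The next two follow from $\int_0^\tau D\le C\ell$, since $1\le\ell^{-4}D$ and $D^{1/2}\le\ell^{-2}D$ on $\bad$. By the first claim and Cauchy-Schwarz, the good times contribute at most $C(\lambda\ell^{3/4})^{1/2}$ to the last integral. The bad times contribute at most $C/\ell$.
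\end{proof}

\subsection{Control of the work done by the current}

\begin{prop}\label{work}
Let $Y\in C^1(\bar\Omega;\R^2)$ be independent of time. Then for all $t\in[0,\tau]$,
\[
\left|\int_0^t\io V\cdot Y\right|\le Ck^{-1/2}\ell^{5/8}\norm{Y}_{C^1}.
\]
In particular, by \eqref{regime}, the left side is $o(\ell^{3/4})$ if $\norm{Y}_{C^1}\le Ck$.
\end{prop}
\begin{proof}
Normalize $\norm{Y}_{C^1}=1$, and extend $Y$ to $\R^2$ with $C^1$ norm at most $C$. Define
\[
\theta(x)=\min\{1,\ep^{-1/2}\dist(x,\partial\Omega)\},\qquad\psi(x,t)=-\sum_iY^\bot(b_i(t))\cdot\phi_i(x).
\]
Then $\abs{\nab\psi}\le C$, and $\nb\psi=Y(b_i)$ on $U(a_i^0,2\sigma)$. We split
\begin{align*}
\io V\cdot Y&=\io(1-\theta)V\cdot Y+\io\tV\cdot(\theta Y-\nb\psi)+\io(V-\tV)\cdot\theta Y+\io\tV\cdot\nb\psi\\
&=:I_1+I_2+I_3+I_4 .
\end{align*}

At a good time, $I_1$ is bounded by Lemma \ref{outer}. At such a time $\tV$ vanishes outside the discs $U(\xi_i,1/\ell)$, and on the $i$-th disc $\abs{\theta Y-\nb\psi}=\abs{Y-Y(b_i)}\le C\ell^{-1/4}$ by Lemma \ref{location}. Since $\norm{\tV}_1\le CD^{1/2}$, we get $\abs{I_1}+\abs{I_2}\le C\ell^{-1/4}D^{1/2}$. At a bad time, $\abs{I_1}+\abs{I_2}\le C(\ell D)^{1/2}$. So Lemma \ref{bad_times} gives
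\[
\int_0^t\abs{I_1}+\abs{I_2}\le C+C\ell^{-1/4}\int_0^\tau D^{1/2}.
\]

Since $\theta$ vanishes on $\partial\Omega$, \eqref{truncated} and Lemma \ref{crude} show that
\[
\left|\int_0^tI_3\right|=\left|\int_0^t\io(q-\tilde q)\diverge(\theta Y)+\left[\io(j-\tj)\cdot\theta Y\right]_0^t\right|\le C(\ep\ell)^{1/2}\int_0^\tau D^{1/2}+C\ep\ell=o(1).
\]

Finally, by \eqref{truncated},
\[
I_4=\io\psi\,\dt\tmu=-2\pi\sum_id_iY^\bot(b_i)\cdot\dot c_i .
\]
Testing \eqref{energy} with $\phi_i$ and using Lemma \ref{crude}, we find that at every time in $[0,\tau]$
\[
\abs{\dot b_i}\le\frac C\ell\left(D+k(\ell D)^{1/2}\right)\le C\ell^{-1}D+C\ell^{-1/4}D^{1/2}.
\]
As $\abs{c_i}\le C$, an integration by parts in time yields
\[
\left|\int_0^tI_4\right|\le C+C\sum_i\int_0^t\abs{\dot b_i}\le C+C\ell^{-1/4}\int_0^\tau D^{1/2}.
\]
The result follows from the last bound of Lemma \ref{bad_times}.
\end{proof}

\subsection{The dynamical law}

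\begin{thm}\label{law}
Under the assumptions \eqref{regime} and \eqref{prepared}, the conclusion \eqref{conclusion} holds uniformly on $[0,T_*]$.
\end{thm}
\begin{proof}
\emph{Step 1: the energy.} Integrating \eqref{energy} and applying Proposition \ref{work} with $Y=Z$, we find that for $t\in[0,\tau]$
\begin{equation}\label{improved_energy}
\io g(t)+\int_0^tD=\io g(0)+\int_0^t\io V\cdot Z\le\pi n\ell+o(\ell^{3/4}).
\end{equation}

\emph{Step 2: motion between good times.} Modify the field $F$ of \eqref{ode} outside $\prod_iU(a_i^0,2\sigma)$ so that it is bounded and Lipschitz on $\R^{2n}$. By \eqref{short}, this does not affect $a$ on $[0,T_*]$. Test \eqref{energy} with $\phi_i$ and eliminate $p$ by means of \eqref{momentum}. This gives
\begin{equation}\label{b_dot}
\pi\ell\,\dot b_i=\left[\io T:\nab^2\phi_i-\io\mu\,(Z^\bot\cdot\nab)\phi_i\right]+\io(V\cdot Z)\phi_i+O(D+\ep\ell),
\end{equation}
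where $O(\ep\ell)$ accounts for $\frac12\io(1-\rho^2)\diverge(\abs{Z}^2\nab\phi_i)$.

At a bad time the bracket is $O(k\ell)$. At a good time, by Lemmas \ref{location} and \ref{force}, it equals
\[
-\nab_{a_i}W(c)-2\pi d_iZ^\bot(c_i)+O(k\ell^{-1}+D^{1/2}+D)=\pi k\left(F_i(c)+o(1)\right)+O(D^{1/2}+D).
\]
Here we used \eqref{regime} and $Z^\bot=j_{ex}\nb f_1+h_{ex}(\nab h_0-\nb f_0)$.

Integrate \eqref{b_dot} between good times $t_1\le t_2$ and divide by $\pi\ell$. By Lemma \ref{bad_times}, the bad times and the terms in $D$ and $D^{1/2}$ contribute $o(1)$. By Proposition \ref{work}, so does the term in $V$. At $t_1$ and $t_2$ we may replace $b$ by $c$, by Lemma \ref{location}. Hence
\begin{equation}\label{good_law}
c(t_2)-c(t_1)=\frac1\lambda\int_{t_1}^{t_2}F(c)+o(1),\qquad\norm{\tmu(t_2)-\mu_{c(t_2)}}_*=o(1).
\end{equation}

\emph{Step 3: motion at all times.} An interval whose interior consists of bad times has length $o(1)$. Across it, by \eqref{truncated} and Lemma \ref{bad_times}, $\tmu$ changes in the norm $\norm{\cdot}_*$ by at most $\int_\bad\norm{\tV}_1=o(1)$. Hence $c$ also changes by $o(1)$. Given $t\in[0,\tau]$, we apply \eqref{good_law} to the first and last good times in $[0,t]$, if there are any, and the preceding observation to the rest of $[0,t]$. Since $\tmu(0)\to\mu_{a^0}$ and $c(0)\to a^0$, we obtain
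\[
c(t)=a^0+\frac1\lambda\int_0^tF(c)+o(1),\qquad\norm{\tmu(t)-\mu_{c(t)}}_*=o(1).
\]
Gronwall's inequality gives $c(t)=a(t/\lambda)+o(1)$, and so
\begin{equation}\label{improved_vorticity}
\sup_{0\le t\le\tau}\norm{\tmu(t)-\mu_{a(t/\lambda)}}_*\to0 .
\end{equation}

By \eqref{improved_energy}, \eqref{improved_vorticity}, and \eqref{short}, both inequalities in \eqref{bootstrap} are strict at $t=\tau$ when $\ep$ is small. Therefore $\tau=\lambda T_*$. Since $\norm{\mu-\tmu}_*\le C\ep\ell$, the estimates \eqref{improved_energy} and \eqref{improved_vorticity} prove \eqref{conclusion}.
\end{proof}

\begin{remark}
The accelerated vorticity also converges in the dual of $C^{0,\gamma}(\bar\Omega\times[0,T_*])$ for $0<\gamma<1$, where test functions need not vanish on the boundary. Indeed, the bad times contribute $O(\ell\abs{\bad})=o(1)$. At a good time, $\int_{\partial\Omega}\abs{j-\tj}\le C\ep\int_{\partial\Omega}e\le C\ep\ell^3$. So $\mu-\tmu$ is $O(\ep\ell^3)$ in $(C^{0,1}(\bar\Omega))^*$ and $O(\ell)$ in $L^1$, hence $o(1)$ in $(C^{0,\gamma}(\bar\Omega))^*$ by interpolation. Finally, $\tmu$ has bounded mass and is carried by discs of radius $o(1)$ about the points $a_i(t/\lambda)$, with charges $2\pi d_i$.
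\end{remark}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Linear elliptic estimates}\label{linear_section}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use the following classical facts, valid for smooth functions and vector fields on a smooth, bounded domain $\Omega\subset\R^2$. The first two are the $W^{2,4}$ and $W^{2,4/3}$ estimates of \cite{adn}, followed by the Sobolev embedding.

\begin{enumerate}
\item[(E1)] If $\psi=0$ on $\partial\Omega$, then $\norm{\nab\psi}_\infty\le C\norm{\Delta\psi}_4$.

\item[(E2)] For $x\in\Omega$ let $\hat U_r=\ep^{-1}(U(x,r\ep)-x)$. If $\partial_\nu z=0$ on the part of $\partial\hat U_4$ that comes from $\partial\Omega$, then
\[
\norm{z}_{H^1(\hat U_2)}+\norm{z}_{C^{0,1/2}(\hat U_2)}\le C\left(\norm{\Delta z}_{L^{4/3}(\hat U_4)}+\norm{z}_{L^{4/3}(\hat U_4)}\right).
\]
The constant is independent of $x$ and of small $\ep$, because the dilated boundaries are uniformly smooth.

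\item[(E3)] The $L^2$-orthogonal projection $Q$ onto $\{\nab\psi\;\vert\;\psi\in H^1(\Omega)\}$ is bounded on $L^4(\Omega;\R^2)$; see \cite{fm}.

\item[(E4)] If $X\cdot\nu=0$ on $\partial\Omega$, then $\norm{X}_{H^1(\Omega)}\le C(\norm{X}_2+\norm{\diverge X}_2+\norm{\curl X}_2)$; see Chapter I of \cite{gr}.

\item[(E5)] The function $G$ is symmetric, and $G(x,y)-K_0(\abs{x-y})$ is smooth on $\Omega\times\Omega$, where $K_0$ is the modified Bessel function. In particular $S_\Omega\in C^1(\Omega\times\Omega)$, and $W$ is smooth on configurations of distinct points.
\end{enumerate}

\begin{lem}\label{divcurl}
There is a constant $C_\Omega\ge1$ such that all smooth vector fields $X,Y$ on $\bar\Omega$ with $Y\cdot\nu=0$ on $\partial\Omega$ satisfy
\[
\norm{X}_4\le C_\Omega\left(\norm{X-Y}_4+\norm{X}_2+\norm{\curl X}_2+\norm{\diverge Y}_2\right).
\]
\end{lem}
\begin{proof}
Write $X=(X-QX)+QY+Q(X-Y)$. The last term is bounded by (E3). The first two are tangent to $\partial\Omega$. The first has divergence $0$ and curl equal to $\curl X$, and the second has curl $0$ and divergence equal to $\diverge Y$. Their $L^2$ norms are at most $\norm{X}_2+\norm{X-Y}_2$, so (E4) and the embedding $H^1\subset L^4$ complete the proof.
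\end{proof}

\end{document}
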